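\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\1}{{\bf 1}}
\newcommand{\id}{{\rm id}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\Prim}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TS}{\widetilde{\Sigma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\makeatletter
\renewcommand\section{\@startsection{section}{1}{\z@}%
  {-3.25ex\@plus -1ex \@minus -.2ex}{1.5ex \@plus .2ex}%
  {\normalfont\large\bfseries}}
\makeatother

\begin{document}

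\begin{center}
{\large\textbf{A short proof of the finiteness of conformal blocks\\
over compact Riemann surfaces}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 3ex
\noindent
\begin{small}
\textbf{Abstract:}
We give a short proof of the theorem of Abe and Nagatomo that conformal blocks of a
$C_2$-finite vertex operator algebra over a compact Riemann surface are finite
dimensional. After one filtration, the space of covacua becomes a quotient of a
finitely generated module over a commutative algebra with finitely many nilpotent
generators. The proof needs no spanning set theorem, no $C_n$-finiteness of modules
and no Lie algebra of quasi-global vertex operators.
\end{small}

\section*{Introduction}

Let $V$ be a $C_2$-finite vertex operator algebra with $V(0)=\C\1$ which is a sum of
highest weight modules for the Virasoro algebra. Abe and Nagatomo
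\cite[Theorem 4.7]{AN} showed that the conformal block attached to $B_1$-finite
$V$-modules over a pointed compact Riemann surface is finite dimensional. In this paper
we derive their theorem directly from the commutator and associativity formulas. The only
other result we quote is that $H^1$ of a line bundle on a compact Riemann surface is
finite dimensional. Two further hypotheses of \cite{AN}, that $V$ is quasi-primary
generated and that the local coordinates come from a projective structure, are not used.

Finiteness of conformal blocks in arbitrary genus was first established for the WZNW
model \cite{TUY} and for the minimal model \cite{BFM}. The definition for a general vertex
operator algebra is due to Zhu \cite{Z2}. The proof in \cite{AN} first passes, by a theorem
of Zhu, from global to quasi-global vertex operators, and then has two stages. In the
first, the modules are filtered by their $L_0$-degree, and sections with one pole of high
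order are used to remove the modes $a(-n)$ with $n$ large. In the second one shows that
only a finite dimensional space remains. This is where most of the work lies. It
requires the spanning set of Gaberdiel and Neitzke \cite{GN}, the $C_n$-finiteness of
the modules for all $n$, and two more inductions on iterated modes.

The later proofs in arbitrary genus that we know keep these two stages; see
Damiolini, Gibney and Tarasca \cite[Proposition 5.1.1]{DGT}, Gui
\cite[Theorem 3.7.3]{Gu} and Griffin \cite[Proposition 9.1]{Gr}. For the second stage
they rely on Buhl's spanning set for modules \cite{Bu} or on cofiniteness theorems of the
kind it implies. Li \cite{L2} found another route from $C_2$- to $C_n$-finiteness, by
comparing the spaces $C_n$ with a decreasing filtration.

Our proof does not pass through any of these results. We filter a product of modes
$a^1(n_1)\cdots a^r(n_r)$ by the sum of the weights of $a^1,\dots,a^r$, ignoring the
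integers $n_j$. The leading terms of the modes, which we call \textit{symbols}, then
commute, and two observations finish the proof. By $C_2$-finiteness the symbol of a vertex
operator of positive weight is a nilpotent Laurent series, so each of its coefficients is
nilpotent. By the finiteness of $H^1$, finitely many of these coefficients generate all
symbols modulo those of the global vertex operators.

The ingredients are not new. The filtration is used in \cite{GN}, \cite{Bu} and
\cite[\S3.2]{NT} and is studied systematically in \cite{L1}. Lemma~\ref{lem:symbol} below is
in substance contained in \cite[\S3.2]{NT} and \cite[\S4.4.7]{R}, where it is a step towards
spanning sets. The idea of deducing finiteness of coinvariants from nilpotence on an
associated graded module is that of Beilinson, Feigin and Mazur \cite{BFM}, who call
Virasoro modules with this property \textit{lisse}; compare also \cite{TUY}. Arakawa \cite{Ar}
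proved by means of jet schemes that the lisse condition is equivalent to $C_2$-finiteness,
and Proposition~\ref{prop:nil} is an elementary version of one direction of his theorem.
What we add is the application of these ideas directly to Zhu's space of covacua,
with every step proved in a few lines.

Section 1 fixes notation. Section 2 recalls the finiteness conditions and extracts
generators from them. Section 3 contains the definition of conformal blocks and the
filtration. The theorem is proved in section 4. Section 5, which is not needed for the
proof, illustrates the method and recovers Buhl's $C_n$-finiteness theorem from it.

\section{Vertex operator algebras and modules}

Throughout, $V=\bigoplus_{d=0}^\infty V(d)$ is a vertex operator algebra over $\C$
(see \cite{FHL}) with vacuum $\1$, Virasoro element $\omega$ and $V(0)=\C\1$. We write
$Y(a,x)=\sum_{n\in\Z}a(n)x^{-n-1}$ and $L_n=\omega(n+1)$. The notation $|a|=d$ means that
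$a\in V(d)$. For homogeneous $a$ and $b$ one has $|a(n)b|=|a|+|b|-n-1$. A vector killed by all
$L_n$ with $n>0$ is \textit{primary}; such vectors form a graded subspace $\Prim(V)$.

Let $W$ be a weak $V$-module, for instance $V$ itself. We use the following standard
properties, where $a,b\in V$ and $w\in W$. First, $a(n)w=0$ for large $n$, and
$\1(n)=\delta_{n,-1}\id$. Second,
\begin{align}
[a(m),b(n)]w&=\sum_{j\geq0}\binom{m}{j}(a(j)b)(m+n-j)w,\label{eq:comm}\\
(a(-1)b)(n)w&=\sum_{j<0}a(j)b(n-1-j)w+\sum_{j\geq0}b(n-1-j)a(j)w,\label{eq:asso}\\
(L_{-1}a)(n)w&=-n\,a(n-1)w.\label{eq:der}
\end{align}
Each sum has only finitely many nonzero terms.

\begin{definition}
A weak $V$-module $W$ is a \textit{$V$-module} if it is the direct sum of its
$L_0$-eigenspaces $W(\lambda)$ $(\lambda\in\C)$ and its weights are bounded below in each
class modulo $\Z$, that is, $W(\lambda-n)=0$ for fixed $\lambda$ and all large integers $n$.
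A weak $V$-module is \textit{finitely generated} if it is spanned by the vectors
$a^1(n_1)\cdots a^r(n_r)e$ $(r\geq0,\ a^j\in V,\ n_j\in\Z)$ with $e$ in a fixed finite
dimensional subspace.
\end{definition}

\section{Finiteness conditions}

\begin{definition}[\cite{Z1}, \cite{AN}]
For a weak $V$-module $W$ and $k\geq2$, let $C_k(W)$ be the span of all $a(-k)w$ with $a\in V$
and $w\in W$. Let $B_1(W)$ be the span of all $a(-1)w$ with $|a|>0$ and $w\in W$. We call $W$
\textit{$C_k$-finite}, respectively \textit{$B_1$-finite}, when the corresponding subspace
has finite codimension.
\end{definition}

By (\ref{eq:der}), $a(-n)w\in C_k(W)$ for all $n\geq k$. The subspace $C_2(V)$ is graded,
so if $V$ is $C_2$-finite then $V(d)\subset C_2(V)$ for all large $d$.

\begin{lemma}\label{lem:U}
Suppose that $V$ is $C_2$-finite and is a sum of highest weight modules for the Virasoro
algebra. Then there is a finite set $U$, consisting of $\omega$ and of homogeneous primary
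vectors of positive weight, such that
\begin{equation}\label{eq:U}
V=\C\1+\sum_{a\in U}a(-1)V+C_2(V).
\end{equation}
\end{lemma}

\begin{proof}
Highest weight vectors are primary, so $V=\Prim(V)+\sum_{n\geq1}L_{-n}V$. The vectors
$L_{-1}v=v(-2)\1$ and $L_{-n}v=\omega(1-n)v$ $(n\geq3)$ lie in $C_2(V)$. Hence
$V=\Prim(V)+\omega(-1)V+C_2(V)$. Modulo $C_2(V)$, the space $\Prim(V)$ is spanned by $\1$
and finitely many homogeneous primary vectors $a=a(-1)\1$ of positive weight. Let $U$
consist of these vectors $a$ and $\omega$.
\end{proof}

\begin{lemma}\label{lem:fg}
A $B_1$-finite $V$-module $W$ is finitely generated.
\end{lemma}

\begin{proof}
The graded subspace $B_1(W)$ has a finite dimensional graded complement $E$. Every vector of
$W(\lambda)$ is a sum of an element of $E$ and of vectors $a(-1)w$ with $|a|>0$ and
$w\in W(\lambda-|a|)$. The weights in $\lambda+\Z$ are bounded below, so induction on the
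weight shows that $E$ generates $W$.
\end{proof}

\section{Conformal blocks and symbols}

We use the definition of conformal blocks given in \cite{Z2} and \cite[\S3]{AN}. Let $N\geq1$ and
$A=\{1,\dots,N\}$. An \textit{$N$-labeled Riemann surface}
\[
\TS=(\Sigma\,;Q_1,\dots,Q_N\,;z_1,\dots,z_N\,;W^1,\dots,W^N)
\]
consists of a compact Riemann surface $\Sigma$, distinct points $Q_i\in\Sigma$, local
coordinates $z_i$ vanishing at $Q_i$, and $V$-modules $W^i$. We also allow the $W^i$ to be weak
$V$-modules. Put $W_A=\bigotimes_{i\in A}W^i$, and let $a_i(n)$ denote $a(n)$ acting on the
$i$-th factor.

Let $\kappa$ be the canonical line bundle of $\Sigma$, and let $\Gamma_d$ be the space of
meromorphic sections of $\kappa^{1-d}$ which are holomorphic outside $Q_1,\dots,Q_N$. Expand
$f\in\Gamma_d$ at $Q_i$ as $f=\sum_nc_{i,n}z_i^n\,(dz_i)^{1-d}$. For $a\in V(d)$, the sum of the
residues of $Y(a,z_i)f$ at the points $Q_i$ is the operator
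\begin{equation}\label{eq:global}
a(f,\TS)=\sum_{i\in A}\sum_{n}c_{i,n}\,a_i(n)\in\End(W_A).
\end{equation}
The sum is finite on each vector. When $a$ is primary, this operator is called a
\textit{global vertex operator}.

\begin{definition}
Let $\PG(\TS)$ be the span of the operators $a(f,\TS)$, where $a$ is $\omega$ or a homogeneous
primary vector and $f\in\Gamma_{|a|}$. The \textit{space of covacua} and the
\textit{conformal block} of $\TS$ are
\[
\V(\TS)=W_A/\PG(\TS)W_A,\qquad \V^\dagger(\TS)=\Hom_\C(\V(\TS),\C).
\]
\end{definition}

From now on we assume that each $W^i$ is generated by a finite dimensional subspace $E^i$, and
we put $E=\bigotimes_{i\in A}E^i$. Let $\F_pW_A$ be the span of the vectors
\begin{equation}\label{eq:fil}
a^1_{i_1}(n_1)\cdots a^r_{i_r}(n_r)\,e\qquad\mbox{with}\quad |a^1|+\cdots+|a^r|\leq p,
\end{equation}
where $r\geq0$, $e\in E$, $i_j\in A$, $n_j\in\Z$, and the $a^j$ are arbitrary homogeneous
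vectors of $V$. This is an increasing filtration with $\F_{-1}W_A=0$ and with union $W_A$. We
regard $E$ as a subspace of the degree zero part of
\[
\gr\,W_A=\bigoplus_{p\geq0}\F_pW_A/\F_{p-1}W_A.
\]
The images of the $\F_pW_A$ filter $\V(\TS)$, and the projection induces a surjection
\[
\pi:\gr\,W_A\longrightarrow\gr\,\V(\TS).
\]

\begin{definition}
For $a\in V(d)$ the operator $a_i(n)$ maps $\F_pW_A$ into $\F_{p+d}W_A$ for every $p$. Its
\textit{symbol} $a_i[n]$ is the induced operator of degree $d$ on $\gr\,W_A$. We extend
$a\mapsto a_i[n]$ linearly to $V$. Let $S$ be the unital subalgebra of $\End(\gr\,W_A)$
generated by all symbols.
\end{definition}

\section{Finiteness of conformal blocks}

We start with the geometric input. Recall that $H^1(\Sigma,\mathcal L)$ is finite dimensional
for every holomorphic line bundle $\mathcal L$ on a compact Riemann surface $\Sigma$
(\cite[\S29]{F}).

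\begin{lemma}\label{lem:H1}
For any integers $d$ and $m$, the Laurent expansion map
\[
\Gamma_d\longrightarrow T_m:=\bigoplus_{i\in A}\C((z_i))/z_i^m\C[[z_i]]
\]
has a finite dimensional cokernel.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the sheaf of meromorphic sections of $\kappa^{1-d}$ which are holomorphic
outside the points $Q_i$. The sections of order at least $m$ at every $Q_i$ form the line bundle
$\mathcal L=\kappa^{1-d}(-m\sum_iQ_i)$. The quotient $\mathcal M/\mathcal L$ is supported at
the $Q_i$, and its space of global sections is $T_m$. Hence there is an exact sequence
$\Gamma_d\to T_m\to H^1(\Sigma,\mathcal L)$.
\end{proof}

Next we translate the formulas of section 1 into statements about symbols.

\begin{lemma}\label{lem:symbol}
{\rm (1)} The algebra $S$ is commutative, and $\gr\,W_A=SE$.

\vskip 1ex
\noindent
{\rm (2)} For $a\in V$ we have $a_i[n]=0$ for all large $n$. Thus there are linear maps
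\[
\sigma_i:V\longrightarrow S((x)),\qquad \sigma_i(a)=\sum_{n}a_i[n]\,x^{-n-1}\qquad(i\in A).
\]

\noindent
{\rm (3)} We have $\sigma_i(\1)=1$, $\ \sigma_i(a(-1)b)=\sigma_i(a)\sigma_i(b)$ for all
$a,b\in V$, and $\sigma_i(C_2(V))=0$.
\end{lemma}

\begin{proof}
We may assume that $a$ and $b$ are homogeneous.

(1) Modes acting on different factors commute. For $j\geq0$ the weight of $a(j)b$ is less than
$|a|+|b|$. So by (\ref{eq:comm}) the commutator $[a_i(m),b_i(n)]$ maps $\F_pW_A$ into
$\F_{p+|a|+|b|-1}W_A$, which means that $a_i[m]$ and $b_i[n]$ commute. The equality
$\gr\,W_A=SE$ is immediate from (\ref{eq:fil}).

(2) Since $E$ is finite dimensional, $a_i(n)E=0$ for all large $n$. For such $n$, part (1) gives
$a_i[n]\,\gr\,W_A=S\,a_i[n]E=0$.

(3) The first equality is clear. Apply (\ref{eq:asso}) in the $i$-th factor to a vector of
$\F_pW_A$, and take classes in degree $p+|a|+|b|$. Since symbols commute, we obtain
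\[
(a(-1)b)_i[n]=\sum_{j\in\Z}a_i[j]\,b_i[n-1-j],
\]
where the sum is finite by (2). This is the second equality. By (\ref{eq:der}), the modes of
$L_{-1}a$ raise the filtration by at most $|a|$, whereas $|L_{-1}a|=|a|+1$. Hence
$\sigma_i(L_{-1}a)=0$. As $a(-2)b=(L_{-1}a)(-1)b$, it follows that
$\sigma_i(a(-2)b)=\sigma_i(L_{-1}a)\sigma_i(b)=0$.
\end{proof}

\begin{proposition}\label{prop:nil}
Suppose that $V$ is $C_2$-finite, and let $U$ be a set of homogeneous vectors of positive
weight satisfying {\rm (\ref{eq:U})}. Then the symbols $a_i[n]$ $(a\in U,\ i\in A,\ n\in\Z)$
generate $S$, and each of them is nilpotent.
\end{proposition}

\begin{proof}
Let $v\in V(d)$ with $d>0$. Taking components of weight $d$ in (\ref{eq:U}), we have
$v\equiv\sum_{a\in U}a(-1)v^a$ modulo $C_2(V)$ with $v^a\in V(d-|a|)$. Then
$\sigma_i(v)=\sum_{a\in U}\sigma_i(a)\sigma_i(v^a)$ by Lemma~\ref{lem:symbol}~(3). By induction on
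$d$, the series $\sigma_i(v)$ is a polynomial in the $\sigma_i(a)$ with $a\in U$. Comparing
coefficients gives the first assertion.

Let $a\in U$. The vector $a(-1)^k\1$ has weight $k|a|$, so it lies in $C_2(V)$ for large $k$.
Hence $\sigma_i(a)^k=\sigma_i(a(-1)^k\1)=0$. Let $\mathfrak n$ be the ideal of nilpotent
elements of $S$. If the image of $\sigma_i(a)$ in $(S/\mathfrak n)((x))$ were nonzero, its
lowest nonzero coefficient $c$ would satisfy $c^k=0$, which is impossible in $S/\mathfrak n$.
So all coefficients of $\sigma_i(a)$ lie in $\mathfrak n$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $V$ be a $C_2$-finite vertex operator algebra with nonnegative weights and $V(0)=\C\1$,
which is a sum of highest weight modules for the Virasoro algebra. Let $\TS$ be an $N$-labeled
Riemann surface whose labels $W^i$ are $B_1$-finite $V$-modules or, more generally, finitely
generated weak $V$-modules. Then $\V^\dagger(\TS)$ is finite dimensional.
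\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fg} the $W^i$ are finitely generated in both cases, so $E$ and $S$ are defined.
Take $U$ as in Lemma~\ref{lem:U}. By Lemma~\ref{lem:symbol}~(2) there is an integer $m$ such that
$a_i[n]=0$ for all $a\in U$, $i\in A$ and $n\geq m$. For $a\in U$ and $f\in\Gamma_{|a|}$, the
operator $a(f,\TS)$ of (\ref{eq:global}) maps $\F_pW_A$ into $\F_{p+|a|}W_A$, and it induces on
$\gr\,W_A$ the operator
\[
a[f]=\sum_{i\in A}\sum_{n<m}c_{i,n}\,a_i[n]\in S.
\]
Let $J$ be the ideal of $S$ generated by all these elements $a[f]$. Since $a(f,\TS)$ belongs to
$\PG(\TS)$, the map $\pi$ vanishes on $a[f]\,\gr\,W_A$, and therefore on $J\,\gr\,W_A$.
As $\gr\,W_A=SE$, we get a surjection
\begin{equation}\label{eq:onto}
(S/J)\otimes E\longrightarrow\gr\,\V(\TS),\qquad (s+J)\otimes e\longmapsto\pi(se).
\end{equation}

Fix $a\in U$, and consider the linear map $T_m\to S/J$ which sends $z_i^n$ to $a_i[n]+J$. It
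sends the expansion of $f\in\Gamma_{|a|}$ to $a[f]+J=0$. By Lemma~\ref{lem:H1} its image is finite
dimensional, so finitely many of the $a_i[n]$ span all of them modulo $J$. Since $U$ is finite,
Proposition~\ref{prop:nil} shows that the commutative algebra $S/J$ is generated by finitely many
nilpotent elements. Hence $S/J$ is finite dimensional.

The filtration of $\V(\TS)$ starts from zero and is exhaustive. Therefore (\ref{eq:onto}) gives
\[
\dim\V(\TS)=\dim\gr\,\V(\TS)\leq\dim(S/J)\cdot\dim E<\infty,
\]
and the same bound holds for the dual space $\V^\dagger(\TS)$.
\end{proof}

\begin{note}\label{note:U}
The hypothesis on the Virasoro action serves only to choose $U$ so that the operators
$a(f,\TS)$ $(a\in U)$ lie in $\PG(\TS)$. For any $C_2$-finite $V$ with $V(0)=\C\1$, a
homogeneous basis of a graded complement of $\C\1+C_2(V)$ is a finite set to which
Proposition~\ref{prop:nil} applies.
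\end{note}

\section{Examples}

In this section $N=1$, and we omit the index $i$.

\begin{example}[Genus zero and one]
Let $V$ be as in Theorem~\ref{thm:main}, and take $W^1=V$ and $E=\C\1$, so that $a[n]=0$ for
$n\geq0$. Let $Q_1$ be the point $z=0$ of the projective line. Then
$z^{-n}(dz)^{1-d}\in\Gamma_d$ for all $n,d\geq1$. So $J$ contains every $a[n]$ with $a\in U$, and
$\dim\V^\dagger(\TS)\leq1$.

Now let $Q_1$ be the origin of a complex torus with flat coordinate $z$. The Weierstrass
$\wp$-function and its derivatives show that $a[n]\in J$ for $a\in U$ and $n\leq-2$. Thus
$\sigma(a)\equiv a[-1]$ modulo $J$ for $a\in U$, and $\sigma$ induces a surjection from
$V/C_2(V)$ onto $S/J$. We recover the bound $\dim\V^\dagger(\TS)\leq\dim V/C_2(V)$, which is
familiar from \cite{Z1}.
\end{example}

\begin{example}[Virasoro vertex operator algebras]
Let $V$ be a $C_2$-finite vertex operator algebra generated by $\omega$, such as that of a minimal
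model. We can take $U=\{\omega\}$. Let $W^1=V$, and let $\Sigma$ have genus $g\geq2$. We can take
$m=0$, so $S/J$ is generated by at most $\dim H^1(\Sigma,\kappa^{-1})=3g-3$ nilpotent elements.
This is the situation treated in \cite{BFM}.
\end{example}

\begin{example}[$C_k$-finiteness of modules]
Let $V$ be $C_2$-finite, let $W$ be a finitely generated weak $V$-module, and let $k\geq2$.
Take $U$ as in Note~\ref{note:U}, and let $J'$ be the ideal of $S$ generated by the $a[n]$ with
$a\in U$ and $n\leq-k$. Only finitely many of the generators in Proposition~\ref{prop:nil} are
nonzero modulo $J'$, so $S/J'$ is finite dimensional. As in (\ref{eq:onto}),
$(S/J')\otimes E$ maps onto $\gr\,(W/C_k(W))$. Hence $W$ is $C_k$-finite, which is a theorem of
Buhl \cite{Bu}.
\end{example}

\end{document}
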